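\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\GF}[1]{\mathrm{GF}(#1)}
\newcommand{\Char}[1]{\mathsf{char}(#1)}
\newcommand{\Reg}[2]{\mathcal{R}_{lin}(#1,#2)}
\newcommand{\LinCap}[2]{\mathcal{C}_{lin}(#1,#2)}
\newcommand{\From}[1]{\left[\mbox{from #1}\right]}

\title{Rate Regions for Linear Network Coding over Ring Alphabets:
An Elementary Proof}
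\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connelly and Zeger proved that linear network codes over finite rings and
modules achieve no rates beyond those achievable over finite fields.
Their proof relies on the structure theory of finite rings.
We give a short proof that uses only the additive group of the alphabet:
a solution, restricted to the symbols $g$ with $pg=0$, is already a linear
solution over $\GF{p}$.
For a finite field $\F$ of characteristic $p$, the following statements are
proved from first principles:
\begin{itemize}
\item[(i)] If $p$ divides the size of a finite ring or module, then every rate
vector that a network achieves linearly over that alphabet is also achieved
linearly over $\F$. Two-sided linear codes are included.
\item[(ii)] Another finite field gives the same linear rate regions as $\F$
for all networks if and only if its characteristic is $p$.
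The same is true of linear capacities.
\item[(iii)] If $p$ does not divide the size of a finite ring, then the ring
gives some network a strictly larger linear capacity than $\F$ does.
\end{itemize}
The proofs also show that (ii) holds with any finite ring in place of the
second field, which answers a question of Connelly and Zeger.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The alphabet of a linear network code is usually a finite field, but any finite
ring or module can serve. When block sizes are fixed, these alphabets can solve
networks that a field of the same size cannot \cite{CZ-I,CZ-II}.
Connelly and Zeger \cite{CZ} showed that the advantage disappears when only
rates are compared. Their main theorem says that if a prime $p$ divides the
size of a ring or module, then each linear solution over it can be replaced by
a linear solution with the same rates over any finite field of characteristic
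$p$.

The proof in \cite{CZ} studies the ring from which the code's coefficients are
drawn, and maps that ring onto a ring of matrices over a field. In the present
paper we ignore the coefficients and study the symbols. Linear functions
preserve sums. Hence, if every message symbol is annihilated by $p$, so is
every symbol computed anywhere in the network. These symbols form a vector
space over $\GF{p}$, and the given code acts linearly on them. This observation
gives the main theorem in two paragraphs.

Connelly and Zeger also showed that the condition on $p$ is necessary, by
quoting a capacity bound from their earlier work. We prove that bound by
counting the solutions of one system of equations. The count works over every
finite ring, and so it also decides which rings are equivalent to a given
field.

\subsection{Linear and Additive Functions}
\label{ssec:functions}

All rings have an identity. Let $G$ be a finite Abelian group, written
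additively. A function $f:G^a\to G^b$ is \textit{additive} if
$f(x+y)=f(x)+f(y)$ for all $x,y\in G^a$.
Two kinds of linearity are considered in \cite{CZ}:
\begin{itemize}
\item If $G$ is a left module over a ring (which may be infinite), then $f$ is
\textit{linear over the module} if $f(x)=Ax$ for some matrix $A$ over that
ring.
\item If $G$ is the additive group of a finite ring $R$, then $f$ is
\textit{linear over $R$} if each component of $f(x)$ is a finite sum of terms
$\alpha x_j\beta$ with constants $\alpha,\beta\in R$. This is two-sided
linearity. Over a field it is linearity in the usual sense.
\end{itemize}
By the distributive laws, functions of both kinds are additive.

For each positive integer $m$, define the subgroup
$$G[m]=\{g\in G \;:\; mg=0\},$$
where $mg$ is the sum of $m$ copies of $g$.
The \textit{characteristic} $\Char{R}$ of a finite ring $R$ is the additive
order of its identity. Thus $mr=0$ for all $r\in R$ if and only if $\Char{R}$
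divides $m$.
Beyond elementary linear algebra, we need only Lagrange's theorem and Cauchy's
theorem. The latter says that if a prime $p$ divides $|G|$, then $G$ has an
element of order $p$.

\subsection{Network Coding Model}

We adopt the model of \cite{CZ}. An \textit{alphabet} $\A$ is a finite set with
$|\A|\ge2$. A \textit{network} consists of a finite directed acyclic multigraph
and $\ell$ messages. Each message originates at a \textit{source} node, and
each \textit{receiver} node demands some of the messages. A node's
\textit{inputs} are its own messages and the values on its incoming edges.

Let $\bk=(k_1,\dots,k_\ell)$ be a vector of non-negative integers and let
$n\ge1$. In a \textit{$(\bk,n)$ code over $\A$}, message $i$ lies in $\A^{k_i}$
and each edge carries an element of $\A^n$. An \textit{edge function} computes
that element from the inputs of the edge's tail. For each demand, a
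\textit{decoding function} computes an estimate from the receiver's inputs.
The code is a \textit{solution} if all estimates are correct for all values of
the messages. It is \textit{scalar} if $k_1=\dots=k_\ell=n=1$, and it is
\textit{linear} (respectively, \textit{additive}) if all of its edge and
decoding functions are.

\subsection{Rate Regions and Capacity}

Let $\A$ be a finite ring or module. The \textit{linear rate region} and the
\textit{linear capacity} of a network $\Net$ over $\A$ are
\begin{align*}
\Reg{\Net}{\A} &= \{\bk/n \;:\; \text{$\Net$ has a $(\bk,n)$ linear solution
over $\A$}\},\\
\LinCap{\Net}{\A} &= \sup\{r \;:\; (r,\dots,r)\in\Reg{\Net}{\A}\}.
\end{align*}
A containment between rate regions implies the corresponding inequality between
capacities.

\subsection{Related Work}
\label{ssec:related}

Dougherty, Freiling, and Zeger \cite{DFZ} showed that linear capacity can
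depend on the characteristic of the field, and that some solvable networks have
no linear solution over any module. Connelly and Zeger compared linear
solvability over rings, modules, and fields in \cite{CZ-I,CZ-II}. In
particular, \cite[Theorem 2.10]{CZ-II} converts a linear solution over a module
into a vector linear solution over a field, using the Artin--Wedderburn
theorem.

The closest work is \cite{CZ}, where statements (i)--(iii) of the abstract were
first proved. Its main theorem rests on eleven lemmas. They involve an
auxiliary network with parallel edges, a dominance order on modules, faithful
modules, simple rings and their simple modules, and matrix representations of
extension fields. Two-sided codes are handled through the tensor product
$R\otimes R^{op}$. None of these tools is used here. One step of that proof,
in \cite[Lemma 2.14]{CZ}, passes to the largest subgroup of $G$ whose size is a
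power of $p$. We pass to the smaller subgroup $G[p]$, after which no ring
theory is needed.

Reducing an Abelian group to an elementary Abelian group is an old idea in
neighboring subjects. Forney \cite{Forney} used such a reduction to compare the
Hamming distance parameters of group codes with those of codes over fields.
Related reductions for ideal homomorphic secret sharing schemes are due to
Frankel and Desmedt \cite{FD} and to Jafari and Khazaei \cite{JK}. Expanding
field symbols in a basis over the prime field is standard in vector network
coding (e.g., \cite{EF}). Network codes whose edge functions are group
homomorphisms were studied by Wei, Langberg, and Effros \cite{WLE}. Our
contribution is to show that these elementary ideas suffice for the theorem of
\cite{CZ}. We know of no earlier proof of it along these lines.

The Char-$m$ network of Section~\ref{sec:fields} and its scalar solution are
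from \cite{CZ-NL}, in the form given in \cite{CZ}. It is shown in \cite{CZ-NL}
that this network has no scalar linear solution over a ring whose
characteristic does not divide $m$, and that its linear capacity over a field
of such a characteristic is at most $1-\frac{1}{2m+3}$. Both facts follow from
our Lemma~\ref{lem:char-m}.

\subsection{Main Results}

In Section~\ref{sec:groups}, we prove the main theorem of \cite{CZ}, both for
block sizes (in Theorem~\ref{thm:main}) and for rate regions and capacities
(in Corollary~\ref{cor:main}). These contain
\cite[Theorems 4.1 and 4.2, Corollary 4.3]{CZ}. That section is a complete
proof by itself.

In Section~\ref{sec:fields}, we bound the linear capacity of the Char-$m$
network over every finite ring (in Lemma~\ref{lem:char-m}) and compare fields
(in Theorem~\ref{thm:fields}). This recovers all statements of
\cite[Section 3]{CZ}.

In Section~\ref{sec:rings}, we recover
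\cite[Corollary 4.4, Theorem 4.5, Corollary 4.6]{CZ}. We also show (in
Theorem~\ref{thm:rings}) that a finite ring and a finite field give the same
linear rate regions for all networks exactly when their characteristics are
equal. Characterizing such pairs was posed as an open problem in
\cite[Section 4]{CZ}.

\section{Fractional Codes over Groups and Modules}
\label{sec:groups}

Every linear solution over a ring or module is an additive solution over its
additive group. The following theorem therefore covers all of these solutions
at once.

\begin{theorem}
\label{thm:main}
Let $G$ be a finite Abelian group and let $p$ be a prime that divides $|G|$.
There is an integer $t\ge1$ such that every network with a $(\bk,n)$ additive
solution over $G$ has a $(t\bk,tn)$ linear solution over every finite ring $S$
of characteristic $p$, and in particular over every finite field of
characteristic $p$.
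\end{theorem}

\begin{proof}
Let $V=G[p]$. This is a vector space over $\GF{p}$, and it is non-zero by
Cauchy's theorem. Let $t\ge1$ be its dimension. If $f:G^a\to G^b$ is an edge or
decoding function of the solution and $x\in V^a$, then
$$p\,f(x)=f(px)=f(0)=0,$$
so $f$ maps $V^a$ into $V^b$. The restriction of $f$ to $V^a$ is linear over
$\GF{p}$, because multiplication by a scalar in $\GF{p}$ is repeated addition.
The receivers decode correctly for all messages over $G$, and hence for all
messages over $V$. So, identifying $V$ with $\GF{p}^t$, the restricted
functions form a $(t\bk,tn)$ linear solution over $\GF{p}$.

The ring $S$ contains $\GF{p}$ and is a vector space over it, say of dimension
$s$. Once a basis of $S$ is fixed, a vector over $S$ is a list of $s$ vectors
over $\GF{p}$, and a matrix with entries in $\GF{p}$ acts on each of them
separately. Thus the matrices of the solution over $\GF{p}$, used over $S$, run
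$s$ copies of that solution side by side. They form a $(t\bk,tn)$ linear
solution over $S$.
\end{proof}

The factor $t=\log_p|G[p]|$ is explicit. It does not depend on the network, the
code, or $S$.

\begin{corollary}
\label{cor:main}
Let $\A$ be a finite ring or module, and let $S$ be a finite field (or any
finite ring) whose characteristic is a prime dividing $|\A|$. Then every
network $\Net$ satisfies
$$\Reg{\Net}{\A}\subseteq\Reg{\Net}{S}
\quad\text{and}\quad
\LinCap{\Net}{\A}\le\LinCap{\Net}{S}.$$
In particular, this holds when $S$ is a field with $|S|=|\A|$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the additive group of $\A$, and note that
$(t\bk)/(tn)=\bk/n$.
\end{proof}

\begin{example}
Let $R$ be the ring of $2\times2$ matrices over $\Z_4$, and let $p=2$. The
symbols annihilated by $2$ are the $16$ matrices with entries in $\{0,2\}$, so
$t=4$. A scalar two-sided linear solution over $R$, restricted to these
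matrices, is a linear solution over $\GF{2}$ in which each message and each
edge has $4$ bits.
\end{example}

\section{Linear Rate Regions over Fields}
\label{sec:fields}

One family of networks supplies all of the strict inequalities in this paper.

\begin{definition}[\cite{CZ-NL,CZ}]
For $m\ge2$, the \textit{Char-$m$ network} $\Net_m$ has messages
$x_0,\dots,x_{m+1}$, each with its own source, and the following further nodes
and edges, where $i=0,\dots,m+1$:
\begin{itemize}
\item A node $u$ has an edge from every source. It sends a value $e$ along one
edge to a node $v$.
\item A node $u_i$ has an edge from every source other than that of $x_i$. It
sends a value $e_i$ along one edge to a node $v_i$.
\item A receiver $T_i$ has edges from $v$ and $v_i$, and demands $x_i$.
\item A receiver $T$ has edges from $v_1,\dots,v_{m+1}$, and demands $x_0$.
\end{itemize}
\end{definition}

The next lemma shows that the linear capacity of $\Net_m$ detects whether $m$
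is zero in the alphabet. Its bound comes from a system of $2m+2$ equations in
$2m+3$ unknowns that has few solutions.

\begin{lemma}
\label{lem:char-m}
Let $m\ge2$, let $R$ be a finite ring with additive group $G$, and define
$\theta\in[0,1]$ by $|G[m]|=|G|^\theta$. Then
\begin{equation}
\LinCap{\Net_m}{R}\le 1-\frac{1-\theta}{2m+3}. \label{eq:bound}
\end{equation}
If $\Char{R}$ divides $m$, then $\Net_m$ has a scalar linear solution over $R$
and $\LinCap{\Net_m}{R}=1$. Otherwise, $\LinCap{\Net_m}{R}<1$.
\end{lemma}

\begin{proof}
Fix a $(k,\dots,k,n)$ linear solution over $R$. The edge values $e(x)$ and
$e_i(x)$ are additive functions of the message tuple $x=(x_0,\dots,x_{m+1})$.
For $z\in G^k$, let $z^{(i)}$ be the message tuple with $z$ in position $i$ and
zeros elsewhere. Since $x_i$ does not reach $u_i$, we have $e_i(z^{(i)})=0$.

Let $K$ be the set of all $(x,z_1,\dots,z_{m+1})\in(G^k)^{2m+3}$ such that
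\begin{equation}
e_i(x)=0 \quad\text{and}\quad e(x)=e\big(z_i^{(i)}\big)
\qquad (i=1,\dots,m+1). \label{eq:system}
\end{equation}
Then $K$ is the kernel of a homomorphism from $G^{(2m+3)k}$ to $G^{(2m+2)n}$,
so
\begin{equation}
|K|\ge|G|^{(2m+3)k-(2m+2)n}. \label{eq:lower}
\end{equation}

Take any element of $K$ and put $y=e(x)$. Receiver $T$ has the same inputs
under $x$ as under the zero tuple, so $x_0=0$. For $i\ge1$, the tuples $x$ and
$z_i^{(i)}$ both give $(e,e_i)=(y,0)$. Receiver $T_i$ cannot tell them apart,
so $x_i=z_i$. Therefore
\begin{align*}
y &= \sum_{i=1}^{m+1} e\big(z_i^{(i)}\big)
  && \From{$x_0=0$, $x_i=z_i$, and additivity}\\
  &= (m+1)\,y && \From{\eqref{eq:system}},
\end{align*}
which means $y\in G[m]^n$. Moreover, $y$ determines the element of $K$, since
$x_0=0$ and $x_i=z_i$ is what $T_i$ decodes when $(e,e_i)=(y,0)$. Hence
$|K|\le|G|^{\theta n}$. Together with \eqref{eq:lower}, this gives
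$(2m+3)k\le(2m+2+\theta)n$, which proves \eqref{eq:bound}.

If $\Char{R}$ does not divide $m$, then $G[m]\ne G$, so $\theta<1$ and the
capacity is below $1$. If $\Char{R}$ divides $m$, let $e=x_0+\dots+x_{m+1}$ and
$e_i=e-x_i$, with all other edges forwarding. Then $T_i$ computes $e-e_i=x_i$,
and $T$ computes
$$e_1+\dots+e_{m+1}=(m+1)e-(e-x_0)=x_0+me=x_0.$$
This is a scalar linear solution, and by \eqref{eq:bound} the capacity is
exactly $1$.
\end{proof}

For a field whose characteristic does not divide $m$, we have $\theta=0$, and
\eqref{eq:bound} is the bound quoted in \cite[Lemma 3.1]{CZ}. We can now
compare any two finite fields.

\begin{theorem}
\label{thm:fields}
Let $\F$ and $\K$ be finite fields with characteristics $p$ and $q$.
\begin{itemize}
\item[(a)] If $p=q$, then $\Reg{\Net}{\F}=\Reg{\Net}{\K}$ and
$\LinCap{\Net}{\F}=\LinCap{\Net}{\K}$ for every network $\Net$.
\item[(b)] If $p\ne q$, then $\LinCap{\Net_p}{\F}>\LinCap{\Net_p}{\K}$ and
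$\LinCap{\Net_q}{\K}>\LinCap{\Net_q}{\F}$. Moreover, there is a network for
which neither of the linear rate regions over $\F$ and $\K$ contains the other.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Corollary~\ref{cor:main} in both directions. The inequalities in
(b) follow from Lemma~\ref{lem:char-m}. For the last claim we take, as in
\cite{CZ}, the disjoint union of $\Net_p$ and $\Net_q$. Give rate $1$ to the
messages of $\Net_p$ and rate $0$ to those of $\Net_q$. The scalar solution for
$\Net_p$ achieves this rate vector over $\F$. A linear solution achieving it
over $\K$ would restrict to $\Net_p$ and contradict $\LinCap{\Net_p}{\K}<1$.
Exchanging the two fields completes the proof.
\end{proof}

\section{Linear Rate Regions over Rings}
\label{sec:rings}

\subsection{Comparing Rings and Fields}

Since Lemma~\ref{lem:char-m} holds over every finite ring, it also separates
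rings whose sizes have the same prime factors.

\begin{corollary}
\label{cor:separate}
Let $R$ and $S$ be finite rings. If $\Char{S}$ does not divide $\Char{R}$, then
some network $\Net$ satisfies $\LinCap{\Net}{R}>\LinCap{\Net}{S}$. This applies
in particular when some prime divides $|S|$ but not $|R|$.
\end{corollary}

\begin{proof}
Let $m=\Char{R}$, which is at least $2$. By Lemma~\ref{lem:char-m}, the linear
capacity of $\Net_m$ is $1$ over $R$ and less than $1$ over $S$. A prime that
divides $|S|$ divides $\Char{S}$ by Cauchy's theorem. If it does not divide
$|R|$, then it does not divide $\Char{R}$ by Lagrange's theorem.
\end{proof}

The following theorem compares a ring with a field in both directions.

\begin{theorem}
\label{thm:rings}
Let $R$ be a finite ring and let $\F$ be a finite field of characteristic $p$.
\begin{itemize}
\item[(a)] $\Reg{\Net}{R}\subseteq\Reg{\Net}{\F}$ for all networks $\Net$ if
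and only if $p$ divides $|R|$.
\item[(b)] $\Reg{\Net}{\F}\subseteq\Reg{\Net}{R}$ for all networks $\Net$ if
and only if $\Char{R}=p$.
\end{itemize}
Hence the two regions are equal for all networks if and only if $\Char{R}=p$.
The same statements hold for linear capacities, with $\le$ in place of
$\subseteq$.
\end{theorem}

\begin{proof}
If $p$ divides $|R|$, then Corollary~\ref{cor:main} gives the containment in
(a). If not, then Corollary~\ref{cor:separate} gives a network with larger
linear capacity over $R$ than over $\F$.

If $\Char{R}=p$, then Corollary~\ref{cor:main}, with $\A=\F$ and $S=R$, gives
the containment in (b). If not, then $\Char{R}\ge2$ does not divide the prime
$p$, and Corollary~\ref{cor:separate} gives a network with larger linear
capacity over $\F$ than over $R$.

Each containment implies the capacity inequality, and each separating network
refutes both. Finally, $\Char{R}=p$ implies that $p$ divides $|R|$, which gives
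the statement about equality.
\end{proof}

\begin{example}
No network has a larger linear rate region over $\Z_4$ than over $\GF{4}$, and
some network has a smaller one. Indeed, for $R=\Z_4$ and $m=2$ we have
$\theta=1/2$, so
$$\LinCap{\Net_2}{\Z_4}\le\tfrac{13}{14}<1=\LinCap{\Net_2}{\GF{4}}.$$
\end{example}

\subsection{Asymptotic Solvability}

Call a network \textit{asymptotically linearly solvable} over a ring or module
if its linear rate region contains $(r,\dots,r)$ for every rational
$r\in(0,1)$.

\begin{corollary}
If a network is asymptotically linearly solvable over a finite ring or module
$\A$, then it is asymptotically linearly solvable over every finite field whose
characteristic divides $|\A|$.
\end{corollary}

\begin{proof}
This follows from the containment in Corollary~\ref{cor:main}.
\end{proof}

\section{Concluding Remarks}

Rings and modules give no better rates than fields for a reason that involves
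only addition: every additive solution contains a linear solution over a prime
field. The argument uses the fact that all messages and edges are blocks over a
single group $G$, so that all block sizes are multiplied by the same $t$. It
makes no claim about codes that place unrelated groups on different edges, and
$t$ need not be the smallest possible factor.

Two questions from \cite{CZ} are not settled here. One is the exact linear
capacity of $\Net_m$ when the characteristic does not divide $m$. The other is
for which rings $R$ and $S$ some network has larger linear capacity over $R$
than over $S$. Corollaries~\ref{cor:main} and \ref{cor:separate} answer the
latter except when $\Char{S}$ is composite and divides $\Char{R}$.

\begin{thebibliography}{10}

\bibitem{CZ-NL}
J. Connelly and K. Zeger, ``A class of non-linearly solvable networks,''
\textit{IEEE Transactions on Information Theory}, vol.~63, no.~1, 2017.
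arXiv:1601.03803.

\bibitem{CZ-I}
J. Connelly and K. Zeger, ``Linear network coding over rings, Part I: Scalar
codes and commutative alphabets,'' \textit{IEEE Transactions on Information
Theory}, vol.~64, no.~1, 2018. arXiv:1608.01738.

\bibitem{CZ-II}
J. Connelly and K. Zeger, ``Linear network coding over rings, Part II: Vector
codes and non-commutative alphabets,'' \textit{IEEE Transactions on Information
Theory}, vol.~64, no.~1, 2018. arXiv:1608.01737.

\bibitem{CZ}
J. Connelly and K. Zeger, ``Capacity and achievable rate regions for linear
network coding over ring alphabets,'' \textit{IEEE Transactions on Information
Theory}, vol.~65, no.~1, 2019. arXiv:1706.01152. Statement numbers refer to the
revision of January 29, 2018.

\bibitem{DFZ}
R. Dougherty, C. Freiling, and K. Zeger, ``Insufficiency of linear coding in
network information flow,'' \textit{IEEE Transactions on Information Theory},
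vol.~51, no.~8, pp.~2745--2759, 2005.

\bibitem{EF}
J. B. Ebrahimi and C. Fragouli, ``Algebraic algorithms for vector network
coding,'' \textit{IEEE Transactions on Information Theory}, vol.~57, no.~2,
pp.~996--1007, 2011.

\bibitem{Forney}
G. D. Forney, Jr., ``On the Hamming distance properties of group codes,''
\textit{IEEE Transactions on Information Theory}, vol.~38, no.~6,
pp.~1797--1801, 1992.

\bibitem{FD}
Y. Frankel and Y. Desmedt, ``Classification of ideal homomorphic threshold
schemes over finite Abelian groups,'' \textit{EUROCRYPT '92}, Lecture Notes in
Computer Science, vol.~658, pp.~25--34, 1993.

\bibitem{JK}
A. Jafari and S. Khazaei, ``On abelian and homomorphic secret sharing
schemes,'' Cryptology ePrint Archive, Report 2019/575, 2019.

\bibitem{WLE}
F. Wei, M. Langberg, and M. Effros, ``Towards an operational definition of
group network codes,'' arXiv:2002.00781, 2020.

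\end{thebibliography}

\end{document}
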